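\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\Ree{\operatorname{Re}}
\def\Imm{\operatorname{Im}}
\def\Span{\operatorname{span}}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\DD{\mathbb D}

\begin{document}
\title{On the comparison of extremal bases for $\CC$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the maximal and the minimal bases of a $\CC$-convex domain by computing one determinant.
\end{abstract}

\maketitle

\section{Introduction}

The Bergman kernel and the invariant metrics of a convex domain are usually estimated in orthonormal coordinates adapted to the boundary. Two such systems are in use: the \textit{maximal basis} of J.-H. Chen \cite{Che1989} and J.~D. McNeal \cite{Neal1992,Neal1994}, and the \textit{minimal basis} (see e.g. \cite{Hef2002,NP2003,NPZ2011}). N. Nikolov, P. Pflug and P.~J. Thomas \cite{NPT2013} found that an orthogonality property underlying the work with the maximal basis is false. They saved the estimates by proving that, on a $\CC$-convex domain, the two bases are equivalent up to constants depending only on the dimension \cite[Propositions 3.1 and 3.2]{NPT2013}; for a partial result see \cite{Hef2004}. This note gives a simpler proof of their theorem.

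The proof in \cite{NPT2013} starts from an estimate of the directional boundary distance in the minimal basis, which is obtained in \cite{NPZ2011} by way of the Bergman metric. The simplest earlier proof known to us is due to S. Gerdjikov and N. Nikolov \cite{GN2023}. They regard the reciprocal of that distance as a norm and bound the first coordinate of a vector by this norm, using the Hahn--Banach theorem for a minimal step and the Cauchy--Schwarz inequality for a maximal one. Two inductions on the dimension, one for each kind of step, bound the other coordinates, and a further lemma compares the radii. The basis of Chen and McNeal has steps of both kinds, so for it the two inductions have to be combined.

The proof below needs no induction, no Hahn--Banach theorem, and no separate estimate for maximal steps. The price is in the constants: we get $n\cdot n!$ where \cite{GN2023} has the sharp value $2^n-1$.

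Let us recall the two bases. Let $D\subset\CC^n$ be a domain containing no complex lines, let $z\in D$, and put
$$d_D(z;X):=\sup\{r>0:z+r\DD X\subset D\},$$
where $\DD$ is the unit disc.

(a) \textit{Minimal basis}. The unit vectors $e_1,\dots,e_n$ are chosen in this order. Each one minimizes $d_D(z;\cdot)$ among the unit vectors orthogonal to those already chosen. With $s_k:=d_D(z;e_k)$ we have $s_1\le\dots\le s_n$ and
\begin{equation}\label{min}
d_D(z;X)\ge s_k\quad\text{for unit vectors }X\in\Span(e_k,\dots,e_n).
\end{equation}

(b) \textit{Maximal basis}, in the reordered form of \cite{NPT2013}. The unit vector $a_1$ minimizes $d_D(z;\cdot)$. Then $a_n,a_{n-1},\dots,a_2$ are chosen in this order. Each one maximizes $d_D(z;\cdot)$ among the unit vectors orthogonal to those already chosen. With $m_k:=d_D(z;a_k)$ we have $m_1\le\dots\le m_n$ and, for $k\ge2$,
\begin{equation}\label{max}
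d_D(z;X)\le m_k\quad\text{for unit vectors }X\in\Span(a_2,\dots,a_k).
\end{equation}

Neither basis is unique, and all our statements hold for every choice. After multiplying the vectors by unimodular constants, the points $z+s_ke_k$ and $z+m_ka_k$ lie on $\partial D$. For smooth $D$, the orthogonality property mentioned above is the following:
\begin{equation}\tag{$*$}
\begin{gathered}
\text{the vectors chosen after a given one are complex tangent}\\
\text{to $\partial D$ at the boundary point belonging to that one.}
\end{gathered}
\end{equation}
It holds for minimal bases. In Section 2 we check by a short argument that it fails for maximal bases in the example of \cite{NPT2013}.

Section 3 is independent of Section 2 and contains the proof of the theorem. The idea is to evaluate the supporting functionals of a \textit{minimal} basis on the vectors $m_ka_k$ of a \textit{maximal} one. The resulting matrix has entries of modulus at most $1$, and its determinant has modulus $\prod m_k/s_k$. If $e_1=a_1$, then every factor is at least $1$. So the factors are bounded, and so is the inverse matrix.

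The ingredients are known. The triangular system of functionals comes from the proof of \cite[Theorem 13]{NPZ2011}. Dimension counts of Courant--Fischer type occur in both \cite{NPT2013} and \cite{GN2023}. Cofactors are used in \cite{NPT2013} for the unitary matrix relating the two bases. Bounding coordinates by means of a nearly maximal determinant is the idea of the usual proof of Auerbach's lemma. What we add is the choice of the matrix, which makes it unnecessary to study the maximal basis beyond the inequality $m_k\ge s_k$.

\section{An Example}

Following \cite{NPT2013}, take $\beta_1,\beta_2\in(0,1)$ and put
$$Q(w):=\sum_{j=1}^2\big((\Ree w_j)^2+\beta_j(\Imm w_j)^2\big),\quad w\in\CC^2,$$
$$D:=\{(w,w_3)\in\CC^2\times\CC:Q(w)+|w_3|^2<1\}.$$

\begin{Proposition}
No maximal basis of $D$ at $(0,0,\delta)$, $0<\delta<1$, satisfies $(*)$.
\end{Proposition}

\begin{proof}
We have $Q(w)\le\|w\|^2$, with equality exactly on $\RR^2$. Thus $D$ contains the unit ball and $a_1=(0,0,1)$. The second step takes place in the slice $\{Q<t^2\}$, where $t:=\sqrt{1-\delta^2}$; let $p\in\CC^2$ be the boundary point it produces. On a complex line through $0$, the largest centered disc in the slice has radius $t$ if the line contains a non-zero real vector, and a greater radius otherwise. The line $\CC(1,i)$ contains no such vector, so neither does $\CC p$.

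If $(*)$ holds, then the gradient $\nabla Q(p)$ is a complex multiple of $p$. The multiple is real, because $\theta\mapsto Q(e^{i\theta}p)$ is maximal at $\theta=0$. So $p$ is an eigenvector of the real quadratic form $Q$. Hence $p\in\RR^2$ or $ip\in\RR^2$, a contradiction.
\end{proof}

\section{Estimates}

From now on $D\subset\CC^n$ contains no complex lines and is $\CC$-convex, that is, its non-empty intersections with complex lines are connected and simply connected. The proofs use only one standard consequence of $\CC$-convexity: \textit{every boundary point of $D$ lies on a complex hyperplane which does not meet $D$} (see \cite[Section 2.3]{APS2004} or \cite[Section 4.6]{Hor1994}).

For a minimal and a maximal basis at $z\in D$ put $s_D:=s_1\cdots s_n$, $m_D:=m_1\cdots m_n$, and
$$E_D(z;X):=\sum_{k=1}^n\frac{|\langle X,e_k\rangle|}{s_k},\qquad
A_D(z;X):=\sum_{k=1}^n\frac{|\langle X,a_k\rangle|}{m_k}.$$
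The notation $f\sim g$ means that $f/g$ lies between two positive constants depending only on $n$. We set $c:=n\cdot n!$, translate $z$ to $0$, and write $d(X):=d_D(0;X)$, with $1/d(0):=0$.

Given $X\ne0$, choose $\lambda X\in\partial D$ with $|\lambda|=d(X)$, and a complex hyperplane through $\lambda X$ which misses $D$. This hyperplane does not contain $0$, so it is $\{l_X=1\}$ for some $\CC$-linear functional $l_X$. If $l_X(Y)\neq0$, then $Y/l_X(Y)\notin D$. Therefore
\begin{equation}\label{fun}
|l_X(Y)|\le\frac1{d(Y)}\quad\text{for all }Y\in\CC^n,\qquad |l_X(X)|=\frac1{d(X)}.
\end{equation}
(In particular, $1/d$ is a norm, so the extrema in (a) and (b) are attained.)

\begin{Lemma}\label{det}
Let $e_1,\dots,e_n$ be a minimal basis and $u_1,\dots,u_n$ any orthonormal basis. Put $r_k:=d(u_k)$ and $q:=r_1\cdots r_n/s_D$. Then $q\le n!$ and
$$\frac1{d(X)}\le\sum_{k=1}^n\frac{|\langle X,u_k\rangle|}{r_k}\le\frac{c}{q\,d(X)},\qquad X\in\CC^n.$$
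\end{Lemma}

\begin{proof}
Put $l_j:=l_{e_j}$. By \eqref{min} and \eqref{fun}, the restriction of $l_j$ to $\Span(e_j,\dots,e_n)$ has Euclidean norm $1/s_j$ and attains it at $e_j$. By the equality case of the Cauchy--Schwarz inequality, $l_j(e_k)=0$ for $k>j$. So the matrix $(l_j(e_k))$ is triangular, and its determinant has modulus $1/s_D$. A unitary change of basis preserves this modulus. Hence
$$M:=\big(l_j(r_ku_k)\big)_{j,k=1}^n\quad\text{satisfies}\quad|\det M|=q.$$
By \eqref{fun}, the entries of $M$ have modulus at most $1$. Thus $q\le n!$.

Let $X\ne0$ and $x_k:=\langle X,u_k\rangle/r_k$, so that $X=\sum x_kr_ku_k$. The entries of the vector $Mx$ are the numbers $l_j(X)$, which have modulus at most $1/d(X)$. Cramer's rule gives $|x_k|\le n!/(q\,d(X))$, and the upper estimate follows. The lower one (cf. \cite[Lemma 15]{NPZ2011}) is immediate from \eqref{fun}: $1/d(X)=|l_X(X)|\le\sum|x_k|$.
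\end{proof}

Taking $u_k=e_k$, we have $q=1$. So for every minimal basis
\begin{equation}\label{E}
1/d\le E_D\le c/d.
\end{equation}
The next two propositions are the theorem of \cite{NPT2013}.

\begin{Proposition}\label{radii}
For any minimal and any maximal basis at $z\in D$, one has $m_k\sim s_k$, $k=1,\dots,n$. If $e_1=a_1$, then $s_k\le m_k\le n!\,s_k$.
\end{Proposition}

\begin{proof}
Let $e_1=a_1$, so that $s_1=m_1$. For $k\ge2$, the spaces $\Span(a_2,\dots,a_k)$ and $\Span(e_k,\dots,e_n)$ lie in the hyperplane $a_1^\perp$, and their dimensions add up to $n$. They therefore share a unit vector $X$, and $s_k\le d(X)\le m_k$ by \eqref{min} and \eqref{max}. Thus all the ratios $m_k/s_k$ are at least $1$. By Lemma \ref{det} their product is at most $n!$, hence so is each of them.

Since $a_1$ is always the first vector of some minimal basis, it remains to compare two minimal bases $(e_j)$ and $(e_j')$. Take a unit vector $X$ in $\Span(e_1',\dots,e_k')\cap\Span(e_k,\dots,e_n)$. Then \eqref{E} for $(e_j')$ and \eqref{min} for $(e_j)$ give
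$$\frac1{s_k'}\le\sum_{j=1}^k\frac{|\langle X,e_j'\rangle|}{s_j'}\le\frac c{d(X)}\le\frac c{s_k}.$$
By symmetry, $s_k\sim s_k'$.
\end{proof}

\begin{Proposition}\label{norms}
For any minimal and any maximal basis at $z\in D$, one has $A_D(z;X)\sim E_D(z;X)\sim1/d_D(z;X)$.
\end{Proposition}

\begin{proof}
Apply Lemma \ref{det} to $u_k=a_k$ and a minimal basis starting with $a_1$. Proposition \ref{radii} shows that $q\ge1$, so $1/d\le A_D\le c/d$. Now compare with \eqref{E}.
\end{proof}

The estimates of Chen and McNeal follow as in \cite{NPT2013}. Let $K_D$ be the Bergman kernel on the diagonal, and let $F_D$ be the Carath\'eodory, Kobayashi or Bergman metric. By \cite[Proposition 1, Theorems 12 and 13]{NPZ2011}, every $\CC$-convex domain without complex lines satisfies $K_D(z)\sim1/s_D^2$ and $F_D(z;X)\sim1/d_D(z;X)$. These results do not involve maximal bases and were not used above. Together with Propositions \ref{radii} and \ref{norms} they yield
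$$K_D(z)\sim1/m_D^2,\qquad F_D(z;X)\sim A_D(z;X).$$

\smallskip
\noindent{\bf Remark.} Both propositions hold, with the same proofs, for the bases in \cite{NPT2013} that are obtained from $p$ minimal steps followed by maximal ones, $0\le p\le n-1$. Indeed, complete $a_1,\dots,a_p$ to a minimal basis. For $k>p$, the spaces $\Span(a_{p+1},\dots,a_k)$ and $\Span(e_k,\dots,e_n)$ lie in a space of dimension $n-p$, and their dimensions add up to $n-p+1$. So again $m_k\ge s_k$.

\end{document}
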